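\documentclass[a4paper]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}\newcommand{\CO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
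\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{On the mean value of residues of Dedekind zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an asymptotic formula, with a power saving, for the sum of the
residues of Dedekind zeta functions over the number fields of any degree
$n\geq3$ and any signature, ordered by the length of their shortest integral
generator. The totally real cubic case was conjectured by Matz. We also obtain
the mean value of the class number times the regulator, and all complex moments
of the residue.
\end{abstract}

\section{Introduction}

\paragraph{History}
For a number field $K$, let $D_K$, $h_K$, $R_K$ and $w_K$ be its discriminant,
class number, regulator and number of roots of unity. If $K$ has signature
$(r_1,r_2)$, the residue of its zeta function at $s=1$ is
\begin{equation}\label{eq:cnf}
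\kappa_K=\frac{2^{r_1}(2\pi)^{r_2}h_KR_K}{w_K|D_K|^{1/2}}.
\end{equation}
Gauss predicted the mean value of the class number times the regulator for
binary quadratic forms. The definite case was proved by Lipschitz and the
indefinite case by Siegel \cite{si}. The corresponding theorem for quadratic
fields is due to Goldfeld and Hoffstein \cite{gh}, and Datskovsky \cite{dat}
proved it with prescribed completions at finitely many places.

In large degree no asymptotic formula is known even for the number of fields of
bounded discriminant. J.~Matz \cite{ma} proposed to extend the quadratic theory
with a different ordering, the one that arises from the adjoint action of
$\GL_n$ on its Lie algebra. For $K$ of degree $n$ and $\alpha\in K$, put
$$Q(\alpha)=\sum_{\sigma:K\to\BC}\Big|\sigma(\alpha)-\frac1n\mathrm{Tr}_{K/\BQ}
\,\alpha\Big|^2,\qquad
m(K)=\min\{Q(\alpha):\alpha\in\CO_K,\ K=\BQ(\alpha)\}.$$
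If $n=2$, then $m(K)=|D_K|/2$. If $n$ is prime, $m(K)$ is the minimum of the
positive definite form $Q$ on the lattice $\CO_K/\BZ$. For composite $n$ one has
to restrict to generators, since otherwise infinitely many fields would have
bounded minimum.

Let $T(X)$ be the sum of $\kappa_K$ over the totally real cubic fields with
$m(K)\leq X$. Matz proved that $X^{5/2-\eps}\ll T(X)\ll X^{5/2}$, the upper
bound by means of a trace formula for $\mathfrak{gl}_3$, and made the following
conjecture in the introduction of \cite{ma}.

\begin{conj}[Matz]\label{conj}
There is a constant $\alpha_3>0$ such that $T(X)\sim\alpha_3X^{5/2}$.
\end{conj}

The unweighted problem of counting fields by a small generator is better
understood. Bhargava, Shankar and Wang \cite{bsw} proved the sieve estimate for
polynomial discriminants on which it rests, and used short vectors to recover a
polynomial from its field. Recently the authors of \cite{ag} counted fields of
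fixed degree by their smallest defining polynomial.

\paragraph{Results of this article}
We prove Conjecture \ref{conj} and its analogue for every degree, every
signature and every finite set of local conditions.

Fix $n\geq3$, a signature $(r_1,r_2)$ with $r_1+2r_2=n$, a finite set $S$ of
primes, and an \'etale $\BQ_p$-algebra $\Sigma_p$ of degree $n$ for each
$p\in S$. Let $\CF(X)$ be the set of isomorphism classes of fields $K$ of this
signature such that $m(K)\leq X$ and $K\otimes\BQ_p\simeq\Sigma_p$ for
$p\in S$. The constants $C(a,z)$ below are products of local integrals, given in
\eqref{eq:C}.

\begin{thm}\label{thm:main}
Let $a\geq0$ and $\lambda=\frac{(n-1)(n+2)}4+\frac{an(n-1)}2$. Then
$C(a,1)>0$, and for every $\eps>0$,
$$\sum_{K\in\CF(X)}\kappa_K|D_K|^a=C(a,1)X^\lambda
+O\big(X^{\lambda-\frac1{42}+\eps}\big).$$
\end{thm}

The saving $1/42$ does not depend on $n$. We have not tried to optimize it. The
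cases $a=0$ and $a=1/2$ give the following corollary, whose second part is a
Gauss--Siegel theorem in degree $n$.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item Conjecture \ref{conj} is true. We have
$T(X)=\alpha_3X^{5/2}+O(X^{5/2-1/42+\eps})$ with
$$\alpha_3=\frac{\sqrt6}{30}\,\zeta(2)\zeta(3)\prod_p
\Big(1-2p^{-5}+2p^{-8}-\frac{p^{-3}+p^{-11}}{1+p^{-1}}\Big).$$
\item For every $n\geq3$,
$$\sum_{K\in\CF(X)}h_KR_K=\frac{2\,C(\frac12,1)}{2^{r_1}(2\pi)^{r_2}}
X^{\frac{n^2-1}2}+O\big(X^{\frac{n^2-1}2-\frac1{42}+\eps}\big).$$
\end{enumerate}
\end{cor}

We also determine the other moments, with a saving that depends on $n$.

\begin{thm}\label{thm:moments}
There is $\eta_n>0$ such that, for every $z\in\BC$,
$$\sum_{K\in\CF(X)}\kappa_K^z=C(0,z)X^{\frac{(n-1)(n+2)}4}
+O_z\big(X^{\frac{(n-1)(n+2)}4-\eta_n}\big).$$
In particular, $\log\kappa_K$ has a limiting distribution on $\CF(X)$ as
$X\to\infty$.
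\end{thm}

These results concern the ordering by $m(K)$ only. They give no asymptotic
formula for fields ordered by discriminant.

Here is the method for Theorem \ref{thm:main}. We first match fields with monic
polynomials, up to a set of exceptions that is smaller by a power of $X$. As in
\cite{ma}, the residue attached to a polynomial $f$ then occurs in the term of
the trace formula for $\mathfrak{gl}_n$ indexed by $f$. It occurs there
multiplied by local orbital integrals, and these have to be removed. At the real
place we write down a semialgebraic set whose orbital integrals are exactly the
required cut-off. At the finite places we divide by the orbital integrals and
expand the resulting weight into periodic functions of controlled period. This
uses the results of Yun \cite{yun} and the sieve estimate of \cite{bsw}. What
remains is to count integral matrices with irreducible characteristic polynomial
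in congruence classes, on average over $\SL_n(\BZ)\backslash\SL_n(\BR)$.

No information on zeros of $L$-functions enters this argument. For Theorem
\ref{thm:moments} we do use such information, namely the zero-free regions of
Lemke Oliver, Thorner and Zaman \cite{ltz}.

\paragraph{Structure of this article}
\S\ref{sec:not} fixes the notation and defines the constants. In
\S\ref{sec:red} we pass from fields to polynomials. \S\ref{sec:loc} contains
the local results on orbital integrals and the evaluation of the cubic constant.
In \S\ref{sec:ell} we compute the elliptic terms in two ways. Theorem
\ref{thm:main} and its corollary are proved in \S\ref{sec:pf}, and Theorem
\ref{thm:moments} in \S\ref{sec:mom}.

\section{Notations and conventions}\label{sec:not}

Put $b=n(n+1)/2$ and $\nu=n(n-1)$, so that $2\lambda=b-1+a\nu$. Implied
constants may depend on $n,S,a,z$ and $\eps$, and the small number $\eps>0$ may
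change from line to line. On $\BR$ we use Lebesgue measure, and on $\BQ_p$ the
Haar measure with $\vol(\BZ_p)=1$.

\paragraph{Polynomials}
Let $\CA$ be the affine space of polynomials $f=x^n+c_1x^{n-1}+\dots+c_n$, with
the measure $df=dc_1\cdots dc_n$. Let $\fg=\mathfrak{gl}_n$, and let
$\pi:\fg\to\CA$ be the characteristic polynomial. For $f\in\CA(\BZ)$ or
$\CA(\BZ_p)$, let $\CO_f$ be $\BZ[x]/(f)$ or $\BZ_p[x]/(f)$, let $\theta$ be the
image of $x$ in $\CO_f$, and put $E_f=\CO_f\otimes\BQ$.

Let $f\in\CA(\BZ_p)$ be separable. We denote by $p^{\delta_p(f)}$ the index of
$\CO_f$ in the maximal order of $E_f$, and put
$$L_p(f)=(1-p^{-1})\prod_{\fp}(1-p^{-\deg\fp})^{-1},$$
where $\fp$ runs over the maximal ideals of the maximal order. We say that $f$
is \emph{indivisible at $p$} if $(\theta-c)/p$ is not integral for any
$c\in\BZ$. This holds whenever $\delta_p(f)=0$. Let $\chi_p$ be the
characteristic function of the set of separable $f$ that are indivisible at $p$
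and, in case $p\in S$, satisfy $E_f\simeq\Sigma_p$.

For separable $f\in\CA(\BZ)$, put $\ind f=\prod_pp^{\delta_p(f)}$ and
$\chi(f)=\prod_p\chi_p(f)$. If $f$ is irreducible and $K=E_f$, we write
$\kappa_f=\kappa_K$. Then $\disc f=(\ind f)^2D_K$, and $f$ is indivisible at
all primes if and only if $\theta$ is a primitive vector of $\CO_K/\BZ$. We will
often use Landau's bound $\kappa_K\ll|D_K|^\eps$.

\paragraph{Regions}
For $f\in\CA(\BR)$ with complex roots $\theta_i$, put $\mu(f)=-c_1/n$ and
$Q(f)=\sum_i|\theta_i-\mu(f)|^2$. Let $\Omega_H$ be the set of separable
$f\in\CA(\BR)$ with exactly $r_1$ real roots such that
$$Q(f)\leq H^2,\qquad 0\leq\mu(f)<H.$$
The set $\Omega=\Omega_1$ is bounded and semialgebraic, and $\Omega_H$ is
obtained from it by multiplying all roots by $H$. For $\Omega'\subset\Omega$ we
define $\Omega'_H$ by the same scaling. On $\Omega_H$ we have $c_i\ll H^i$ and
$\disc f\ll H^\nu$. Throughout, $H$ is a large integer and
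$\CA_H=\CA(\BZ)\cap\Omega_H$. We write $\CA_H^{\rm irr}$ for the set of
irreducible elements of $\CA_H$.

\paragraph{Constants}
Put
\begin{equation}\label{eq:C}
\begin{gathered}
v(a)=\int_\Omega|\disc f|^a\,df,\qquad
\beta_p(a,z)=\int_{\CA(\BZ_p)}\chi_p(f)\,p^{-2a\delta_p(f)}L_p(f)^z\,df,\\
C(a,z)=\frac{v(a)}2\prod_p\beta_p(a,z).
\end{gathered}
\end{equation}
The absolute convergence of the products that we use is shown in
\S\ref{sec:pf} and \S\ref{sec:mom}.

\paragraph{Lattice points}
Let $\CB\subset\BR^k$ be a semialgebraic set of bounded complexity, that is,
defined by a bounded number of polynomials of bounded degree. Suppose that $\CB$
lies in a coordinate box with sides $B_1,\dots,B_k\gg1$. Let $w$ be a function
on $(\BZ/q)^k$ with $|w|\leq1$ and with mean value $\bar w$. Then
\begin{equation}\label{eq:dav}
\sum_{y\in\CB\cap\BZ^k}w(y)=\bar w\vol(\CB)
+O\Big(B_1\cdots B_k\,\frac q{\min_iB_i}\Big).
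\end{equation}
For $q\leq\min B_i$ this is Davenport's lemma \cite{dav} applied to each residue
class. For larger $q$ it is trivial.

\section{Reduction to polynomials}\label{sec:red}

\subsection{Polynomials of large index}

\begin{lem}\label{lem:dens}
\begin{enumerate}
\item The function $|\disc f|^{-1/2}$ is locally integrable on $\CA(\BR)$, and
$\int_{\CA(\BZ_p)}|\disc f|_p^{-1/2}df\ll1$ uniformly in $p$.
\item For $k\geq1$, the set of $f\in\CA(\BZ_p)$ with $\delta_p(f)\geq k$ has
measure $O(p^{-\max(k,2)})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be an \'etale $\BQ_p$-algebra of degree $n$. The characteristic
polynomial maps the integral generators of $E$ onto the $f\in\CA(\BZ_p)$ with
$E_f\simeq E$, with fibres of size $|\Aut E|$. By the Vandermonde formula, its
Jacobian in a basis of $\CO_E$ has absolute value
$|\disc f|_p^{1/2}|\disc\CO_E|_p^{1/2}$. So the integral in (1) equals
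$\sum_E|\disc\CO_E|_p^{1/2}/|\Aut E|$, and the number of terms is bounded in
terms of $n$. The same change of variables works over $\BR$.

As $p^{2\delta_p(f)}$ divides $\disc f$, part (1) gives the bound $O(p^{-k})$ in
(2). By Dedekind's criterion, if $\delta_p(f)\geq1$ then $f\in(p,\phi)^2$ for
some monic $\phi$ that is irreducible modulo $p$, of degree $j\leq n/2$. For
given $\phi$ this condition has measure $p^{-3j}$, and there are at most $p^j$
choices of $\phi$ modulo $p$. This gives the bound $O(p^{-2})$.
\end{proof}

\begin{thm}[Bhargava--Shankar--Wang]\label{thm:bsw}
Let $R\geq1$. The number of $f\in\CA(\BZ)$ with $|c_i|<H^i$ for all $i$, such
that $d^2\mid\disc f$ for some squarefree $d>R$, is
$O(H^{b+\eps}R^{-1/2}+H^{b-1/5+\eps})$.
\end{thm}

\begin{proof}
See \cite[Theorem 1.5]{bsw}. That theorem treats strong and weak divisibility by
$d^2$ separately, with $R^{-1}$ in place of $R^{-1/2}$. A general $d$ is a
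product of one factor of each kind, and one of the two exceeds $R^{1/2}$.
\end{proof}

\begin{lem}\label{lem:tail}
For $1\leq M\leq H^{1/3}$, the number of $f\in\CA_H$ with $\ind f>M$ is
$O(H^{b+\eps}M^{-1/4})$.
\end{lem}

\begin{proof}
Theorem \ref{thm:bsw} accounts for the $f$ for which the radical of $\ind f$
exceeds $M^{1/2}$. For the other $f$, the powerful part of $\ind f$ exceeds
$M^{1/2}$. Let $d$ be the least powerful divisor of $\ind f$ with $d>M^{1/2}$,
and let $p\mid d$. One of $d/p$ and $d/p^2$ is powerful, and $p\leq M^{1/2}$.
Hence $d\leq M^{3/2}$ and $d^2\leq H$.

By Lemma \ref{lem:dens}(1), the congruence $\disc f\equiv0\pmod{d^2}$ has
density $O(d^{\eps-1})$. Its modulus is at most $H$, so it has
$O(H^bd^{\eps-1})$ solutions in $\CA_H$. The sum of $1/d$ over the powerful
$d>M^{1/2}$ is $O(M^{-1/4})$, and the lemma follows.
\end{proof}

\subsection{Matching of fields and polynomials}

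\begin{defn}
We call $f\in\CA_H$ \emph{good} if
$$\ind f\leq H^{4/21},\qquad|\disc f|\geq H^{\nu-1},\qquad
\sum_i(\theta_i-\mu(f))^3\neq0,$$
and \emph{bad} otherwise.
\end{defn}

These three conditions are unchanged when $\theta$ is replaced by $\pm\theta+c$
with $c\in\BZ$.

\begin{lem}\label{lem:good}
\begin{enumerate}
\item There are $O(H^{b-1/21+\eps})$ bad polynomials in $\CA_H$.
\item Let $f\in\CA_H^{\rm irr}$ be good with $\chi(f)=1$, and let $K=E_f$. Then
every $\alpha\in\CO_K$ with $Q(\alpha)\leq H^2$ lies in $\BZ+\BZ\theta$.
Moreover, $w_K=2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Lemma \ref{lem:tail} deals with the first condition. By Lemma
\ref{lem:dens}(1) and \eqref{eq:dav}, the second fails for $O(H^{b-1/2})$
polynomials. If the third fails, $c_3$ is determined by $c_1$ and $c_2$, which
leaves $O(H^{b-3})$ polynomials.

(2) After subtracting an integer from $\alpha$, we may assume that its
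conjugates are $O(H)$. Write $(\ind f)\alpha=\sum_{j<n}e_j\theta^j$ with
$e_j\in\BZ$, and apply the $n$ embeddings of $K$. Cramer's rule gives
$$e_j\ll\ind f\cdot H\cdot H^{\nu/2-j}\,|\disc f|^{-1/2}\ll H^{4/21+3/2-j}.$$
Since $H$ is large, $e_j=0$ for $j\geq2$. As $\theta$ is primitive in
$\CO_K/\BZ$, we get $\alpha\in\BZ+\BZ\theta$.

A root of unity $\alpha$ has $Q(\alpha)\leq n$, so it lies in $\BZ+\BZ\theta$.
But $Q(\theta)>n$, because $Q(\theta)^{\nu/2}\gg|\disc f|\geq H^{\nu-1}$.
Therefore $\alpha\in\BZ$.
\end{proof}

\begin{prop}\label{prop:match}
Let $F$ be a function on $\CF(H^2)$ with $|F|\leq A$. Then
$$\sum_{K\in\CF(H^2)}F(K)=\frac1{2H}
\sum_{f\in\CA_H^{\rm irr},\ \chi(f)=1}F(E_f)+O\big(AH^{b-1-1/21+\eps}\big).$$
Also, $w_K=2$ for all but $O(H^{b-1-1/21+\eps})$ fields in $\CF(H^2)$.
\end{prop}

\begin{proof}
Group the polynomials in the sum on the right into classes under
$f(x)\mapsto f(x+c)$, $c\in\BZ$. Each class has exactly $H$ members in $\CA_H$
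and defines a field in $\CF(H^2)$. By Lemma \ref{lem:good}(1), the number of bad
classes is $O(H^{b-1-1/21+\eps})$.

Each $K\in\CF(H^2)$ is defined by at least one class, because a generator with
$Q(\theta)=m(K)$ is primitive in $\CO_K/\BZ$. Suppose that $K$ is defined by a
good class, say that of $\theta$. By Lemma \ref{lem:good}(2), $w_K=2$ and the
classes defining $K$ are those of $\theta$ and $-\theta$. Both are good. They
are distinct, since the sums $\sum_i(\theta_i-\mu(f))^3$ attached to them have
opposite signs. Thus each field is defined either by exactly two classes, both
good, or by bad classes only. The proposition follows.
\end{proof}

\section{Local calculations}\label{sec:loc}

\subsection{Orbital integrals and real test functions}

Let $\mathbf e$ be the first standard column vector and $P\subset\GL_n$ its
stabilizer. Let $C_f$ be the matrix of multiplication by $\theta$ in the basis
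$1,\theta,\dots,\theta^{n-1}$. The map
$$P\times\CA\to\fg,\qquad(g,f)\mapsto Y=gC_fg^{-1}$$
is an open immersion over $\BZ$. Its inverse is given by
$g=(\mathbf e,Y\mathbf e,\dots,Y^{n-1}\mathbf e)$ and $f=\pi(Y)$, on the locus
where this matrix $g$ is invertible.

Let $dY$ be the standard volume form on $\fg$, and let $dg$ be the additive
volume form in the last $n-1$ columns of $g$. The pull-back of $dY$ and the form
$(\det g)^{1-n}dg\,df$ are both left $P$-invariant and nowhere zero over $\BZ$.
Their ratio is thus a unit of $\BZ[c_1,\dots,c_n]$, so it is $\pm1$.

For a place $v$ of $\BQ$, a separable $f\in\CA(\BQ_v)$ and a measurable function
$\varphi\geq0$ on $\fg(\BQ_v)$, define
$$J_v(f,\varphi)=\int_{P(\BQ_v)}\varphi(gC_fg^{-1})\,|\det g|_v^{1-n}\,dg.$$
The $P$-orbit of $C_f$ is open and dense in the conjugacy class $\pi^{-1}(f)$.
So $J_v(f,\varphi)$ is the integral of $\varphi$ over this class against the
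invariant form $dY/df$. By Fubini's theorem,
\begin{equation}\label{eq:fub}
\int_{\fg(\BQ_v)}\varphi(Y)\,dY=\int_{\CA(\BQ_v)}J_v(f,\varphi)\,df.
\end{equation}

Fix a compact semialgebraic set $U\subset P(\BR)$ of volume $1$ for the measure
$|\det g|^{1-n}dg$.

\begin{lem}\label{lem:real}
Let $\Omega'\subset\Omega$ be semialgebraic of bounded complexity, and put
$\CB=\{gC_fg^{-1}:g\in U,\ f\in\Omega'\}$. Then $\CB$ is semialgebraic of
bounded complexity, lies in a fixed ball, and has volume $\vol(\Omega')$. For
every separable $f\in\CA(\BR)$,
$$J_\infty(f,\one_{H\CB})=H^{n^2-b}\,\one_{\Omega'_H}(f).$$
\end{lem}

\begin{proof}
For $H=1$ all the assertions follow from the coordinates above. The dilation
$Y\mapsto HY$ multiplies the eigenvalues by $H$, the form $dY$ by $H^{n^2}$, and
the form $df$ by $H^b$. This gives the general case.
\end{proof}

\subsection{The finite places}

Let $f\in\CA(\BZ_p)$ be separable and $\delta=\delta_p(f)$. Let $Z_f(t)$ be the
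power series in which the coefficient of $t^j$ is the number of $\theta$-stable
lattices in $E_f$ containing $\CO_f$ with index $p^j$. Under trace duality these
lattices correspond to the submodules of index $p^j$ in the dual of $\CO_f$. So
$Z_f$ is the series studied in \cite{yun}.

\begin{thm}[Yun]\label{thm:yun}
We have $Z_f(t)=W_f(t)\prod_\fp(1-t^{\deg\fp})^{-1}$, where $W_f$ is a
polynomial of degree $2\delta$ with constant term $1$. The number
$u_p(f)=W_f(1/p)$ satisfies
$$1\leq u_p(f)\leq(2\,\mathsf p(\delta))^n,$$
where $\mathsf p(\delta)$ is the number of partitions of size at most $\delta$.
\end{thm}

\begin{proof}
The first assertion is \cite[Theorem 2.5]{yun}, which also identifies
$p^\delta u_p(f)$ with the orbital integral estimated in
\cite[Theorem 1.5]{yun}. The lower and upper bounds there are monic polynomials
in $p$ of degree $\delta$ with nonnegative coefficients. The upper bound is a
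power of $p$ times at most $n$ factors, each a sum of at most
$2\,\mathsf p(\delta)$ powers of $p$.
\end{proof}

In particular $u_p(f)=1$ if $\delta=0$. Since
$\log\mathsf p(\delta)\ll\sqrt\delta$, we have $u_p(f)\ll p^{\eps\delta}$, with
implied constant $1$ for large $p$. Hence, for separable $f\in\CA(\BZ)$,
\begin{equation}\label{eq:u}
u(f):=\prod_pu_p(f)\ll(\ind f)^\eps.
\end{equation}

\begin{lem}\label{lem:unit}
Put $\gamma_p=\prod_{j=2}^n(1-p^{-j})$. For separable $f\in\CA(\BZ_p)$,
$$J_p(f,\one_{\fg(\BZ_p)})=\gamma_pL_p(f)u_p(f).$$
\end{lem}

\begin{proof}
Identify $\CO_f$ with $\BZ_p^n$ by the power basis, so that $\mathbf e=1$. The
map $g\mapsto\Lambda=g^{-1}\BZ_p^n$ identifies $P(\BZ_p)\backslash P(\BQ_p)$
with the set of lattices having $1$ as a primitive vector. The matrix
$gC_fg^{-1}$ is integral exactly when $\Lambda$ is $\theta$-stable. In that case
$\Lambda\supset\CO_f$ and $[\Lambda:\CO_f]=|\det g|_p^{-1}$.

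Right multiplication by $g$ scales $dg$ by $|\det g|_p^n$. So the coset
$P(\BZ_p)g$ contributes $|\det g|_p\prod_{j=1}^{n-1}(1-p^{-j})$ to $J_p$. Every
$\theta$-stable lattice containing $\CO_f$ is uniquely of the form
$p^{-k}\Lambda$, with $k\geq0$ and $\Lambda$ as above. Therefore
$$J_p(f,\one_{\fg(\BZ_p)})=Z_f(1/p)\prod_{j=1}^n(1-p^{-j}),$$
and Theorem \ref{thm:yun} gives the result.
\end{proof}

The next lemma gives a modulus of constancy that involves the index rather than
the discriminant. This is why the saving in Theorem \ref{thm:main} does not
depend on $n$.

\begin{lem}\label{lem:const}
Let $f\in\CA(\BZ_p)$ be separable, $\delta=\delta_p(f)$, and
$\tilde f\in\CA(\BZ_p)$.
\begin{enumerate}
\item Suppose that $\tilde f\equiv f\pmod{p^{2\delta+2}}$. Then $\tilde f$ is
separable, $\delta_p(\tilde f)=\delta$ and $u_p(\tilde f)=u_p(f)$. The maximal
orders of $E_f$ and $E_{\tilde f}$ have the same residue degrees, and $\tilde f$
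is indivisible at $p$ if and only if $f$ is.
\item There is a constant $c$, depending only on $n$, such that
$\tilde f\equiv f\pmod{p^{4\delta+c}}$ implies $E_{\tilde f}\simeq E_f$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By means of the power bases, regard $E_f$ and $E_{\tilde f}$ as two
multiplications on $\BQ_p^n$. Their structure constants are congruent modulo
$p^{2\delta+2}$. Hence the two products of elements of $p^{-\delta-1}\BZ_p^n$
differ by an element of $\BZ_p^n$. So a lattice between $\BZ_p^n$ and
$p^{-\delta-1}\BZ_p^n$ is an order for one multiplication if and only if it is
an order for the other.

In particular, the maximal order $\CO\subset p^{-\delta}\BZ_p^n$ of $E_f$ is an
order of $E_{\tilde f}$. Suppose that it is strictly contained in an order
$\CO'$ of $E_{\tilde f}$, and let $p^j$ be the exponent of $\CO'/\CO$. Then
$\CO+p^{j-1}\CO'$ is an order of $E_{\tilde f}$ that strictly contains $\CO$ and
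lies in $p^{-1}\CO$. It is therefore also an order of $E_f$, which is
impossible. So $\CO$ is a maximal order of $E_{\tilde f}$. A nonreduced algebra
has no maximal order, so $\tilde f$ is separable. The assertions on $\delta_p$
and on indivisibility follow.

The two products of elements of $\CO$ differ by an element of $p^2\BZ_p^n$. So
the two ring structures on $\CO/p\CO$ coincide, and the residue degrees agree.
Finally, a lattice containing $\BZ_p^n$ with index at most $p^{2\delta}$ is
stable under $C_f$ if and only if it is stable under $C_{\tilde f}$. Thus
$Z_f\equiv Z_{\tilde f}\pmod{t^{2\delta+1}}$. As $W_f$ and $W_{\tilde f}$ have
degree $2\delta$, they are equal.

(2) The element $f'(\theta)$ divides $\disc f$ in $\CO_f$. If
$\tilde f\equiv f\pmod{p(\disc f)^2}$, Newton's method therefore gives a root of
$\tilde f$ in $\theta+p\CO_f$. This root generates $\CO_f$ by Nakayama's lemma,
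so $\CO_{\tilde f}\simeq\CO_f$. The valuation of $\disc f$ is $2\delta$ plus
that of the discriminant of the maximal order, and the latter is bounded in
terms of $n$.
\end{proof}

\subsection{The cubic constant}

\begin{prop}\label{prop:cubic}
Let $n=r_1=3$ and $S=\emptyset$. Then $C(0,1)$ is the number $\alpha_3$ of
Corollary \ref{cor:main}.
\end{prop}

\begin{proof}
After a real translation, $f=x^3-sx+s'$ and $Q(f)=2s$. The roots are real and
distinct when $s>0$ and $|s'|<2(s/3)^{3/2}$. On $\Omega$ the coefficient $c_1$
runs over an interval of length $3$. Hence
$$v(0)=3\int_0^{1/2}4(s/3)^{3/2}\,ds=\frac{\sqrt6}{15}.$$

For $\beta_p$ we use a recursion of the kind found in \cite{bcfg}. Put $y=1/p$,
$z_j=(1-y^j)^{-1}$ and $\xi(f)=\prod_\fp z_{\deg\fp}$. Let $A$ be the mean of
$\xi$ over the monic quadratic polynomials, and $B$ its mean over those
congruent to $x^2$ modulo $p$. We sort quadratic polynomials by their reduction
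modulo $p$. One that is congruent to $x^2$ is either Eisenstein or of the form
$p^2h(x/p)$ with $h$ arbitrary. This gives
$$A=\tfrac12(1-y)(z_1^2+z_2)+yB,\qquad B=(1-y)z_1+yA,$$
and so $B=(1+y-y^2)z_2^2$.

Now we integrate $\chi_p\xi$ over the monic cubic polynomials. Those with
squarefree reduction contribute
$$\tfrac16(1-y)(1-2y)z_1^3+\tfrac12(1-y)z_1z_2+\tfrac13(1-y^2)z_3
=(1-y^2-y^3)z_2z_3.$$
By Hensel's lemma, those whose reduction has a double root and a simple root
contribute $y(1-y)z_1B=yB$. Those whose reduction has a triple root have measure
$y^2$, and after a translation they are of the form $x^3+pe_1x^2+pe_2x+pe_3$.
The Newton polygon gives four cases:
\begin{itemize}
\item if $p\nmid e_3$, then $\xi=z_1$;
\item if $p\mid e_3$ and $p\nmid e_2$, then $\xi=z_1^2$;
\item if $p\,\|\,e_3$ and $p\mid e_2$, then $\xi=z_1$;
\item if $p^2\mid e_3$ and $p\mid e_2$, and only then, $\chi_p=0$.
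\end{itemize}
Their contribution is $y^2(1+yz_1+y^2)=y^2z_1+y^4$. Since $L_p=(1-y)\xi$,
\begin{align*}
\beta_p(0,1)&=(1-y)\big((1-y^2-y^3)z_2z_3+yB+y^2z_1+y^4\big)\\
&=z_2z_3\Big(1-2y^5+2y^8-\frac{y^3+y^{11}}{1+y}\Big).\qedhere
\end{align*}
\end{proof}

\section{The elliptic terms}\label{sec:ell}

Call $Y\in\fg(\BZ)$ \emph{elliptic} if $\pi(Y)$ is irreducible over $\BQ$. Put
$[G]=\SL_n(\BZ)\backslash\SL_n(\BR)$. In this section $dg$ denotes the invariant
probability measure on $[G]$.

\subsection{A single characteristic polynomial}

The following identity is a form of Siegel's mass formula. The normalization of
measures by $dY/df$ is the one used by Gekeler \cite{ge} and by Frenkel,
Langlands and Ng\^o \cite{fln}.

\begin{prop}\label{prop:siegel}
Let $f\in\CA(\BZ)$ be irreducible, and let $\varphi\geq0$ be measurable on
$\fg(\BR)$. Then
$$\int_{[G]}\ \sum_{Y\in\fg(\BZ),\ \pi(Y)=f}\varphi(g^{-1}Yg)\,dg
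=\frac{\kappa_f\,u(f)\,J_\infty(f,\varphi)}{\zeta(2)\cdots\zeta(n)}.$$
\end{prop}

\begin{proof}
Let $\mathbf G=\mathrm{PGL}_n$ and $K=E_f$. The centralizer of $C_f$ in
$\mathbf G$ is the anisotropic torus
$\mathbf T=\mathrm{Res}_{K/\BQ}\mathbb G_m/\mathbb G_m$. The Tamagawa number of
$\mathbf G$ is $n$ \cite{we}. That of $\mathbf T$ is also $n$, by Ono's formula
\cite{on}. Indeed, the first Galois cohomology group of its character lattice is
$\BZ/n$, and $H^1(\BQ,\mathbf T)$ satisfies the Hasse principle because it
embeds in the Brauer group of $\BQ$. The $L$-function of the character lattice
is $\zeta_K/\zeta$. So the Tamagawa measure of $\mathbf T$ is
$\kappa_f^{-1}|\omega|_\infty\prod_pL_p(f)|\omega|_p$, for an invariant rational
volume form $\omega$.

Put $\Phi=\varphi\otimes\bigotimes_p\one_{\fg(\BZ_p)}$. Since
$\mathbf G(\BQ)\backslash\mathbf G(\BA)/\mathbf G(\widehat\BZ)=[G]$, the left
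side of the proposition is $1/n$ times the integral of
$$\sum_{Y\in\fg(\BQ),\ \pi(Y)=f}\Phi(g^{-1}Yg)$$
over $\mathbf G(\BQ)\backslash\mathbf G(\BA)$ for the Tamagawa measure. Over
$\BQ$ and over each $\BQ_v$, the matrices with characteristic polynomial $f$
form one conjugacy class. Unfolding the sum produces the volume $n$ of
$\mathbf T(\BQ)\backslash\mathbf T(\BA)$, which cancels the factor $1/n$. We are
left with the integral of $\Phi(g^{-1}C_fg)$ over
$\mathbf T(\BA)\backslash\mathbf G(\BA)$.

By the product formula, the quotient measure may be computed from the invariant
rational form $dY/df$. The integral is thus
$$\kappa_f\,J_\infty(f,\varphi)\prod_pL_p(f)^{-1}J_p(f,\one_{\fg(\BZ_p)}),$$
and Lemma \ref{lem:unit} finishes the proof.
\end{proof}

\subsection{Counting elliptic matrices}

We count lattice points on average over a fundamental domain and cut off the
cusp, as in \cite{bh}. In the cusp we use the fact that an elliptic matrix has a
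nonzero entry in each lower left block. The same fact underlies the convergence
argument in \cite[\S8.2]{zh}.

\begin{prop}\label{prop:count}
Let $\CB\subset\fg(\BR)$ be semialgebraic of bounded complexity and contained in
a fixed ball. Let $w$ be a function on $\fg(\BZ/q)$ with $|w|\leq1$ and with
mean value $\bar w$. Then
$$\int_{[G]}\ \sum_{Y\ {\rm elliptic}}w(Y)\one_{H\CB}(g^{-1}Yg)\,dg
=H^{n^2}\Big(\bar w\vol(\CB)+O\big(qH^{-1}+H^{-1/2+\eps}\big)\Big).$$
\end{prop}

\begin{proof}
Choose a fundamental domain inside a Siegel set. Each of its elements can be
written $g=sg'$, where $g'$ lies in a fixed compact set,
$s=\mathrm{diag}(s_1,\dots,s_n)$ is positive, and $t_k=s_k/s_{k+1}\gg1$. The
image of $dg$ in the variables $t_k$ is bounded by a constant times
\begin{equation}\label{eq:haar}
\prod_{i>j}\frac{s_i}{s_j}\prod_{k=1}^{n-1}\frac{dt_k}{t_k}
=\prod_{k=1}^{n-1}t_k^{-k(n-k)}\frac{dt_k}{t_k}.
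\end{equation}
Put $\tau=s_1/s_n=t_1\cdots t_{n-1}$. Since $n\geq3$, we have $k(n-k)\geq2$ for
all $k$. Hence
\begin{equation}\label{eq:tau}
\int\tau\,dg<\infty.
\end{equation}
The set $g(H\CB)g^{-1}$ has volume $H^{n^2}\vol(\CB)$ and lies in a box
$|Y_{ij}|\ll Hs_i/s_j$. The product of the sides of this box is $O(H^{n^2})$,
and every side is $\gg H/\tau$.

\emph{The range $\tau\leq H$.} By \eqref{eq:dav}, the sum of $w$ over all
integral points of $g(H\CB)g^{-1}$ is
$$H^{n^2}\big(\bar w\vol(\CB)+O(q\tau/H)\big).$$
We must remove the points that are not elliptic. For each prime $p$, a
proportion $\gg1$ of the matrices modulo $p$ have irreducible characteristic
polynomial. Indeed, there are $\gg p^n$ such polynomials, and each belongs to
$|\GL_n(\mathbb F_p)|/(p^n-1)$ matrices. A matrix that is not elliptic avoids
all these residue classes. By the large sieve \cite[Chapter 12]{se} with the
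primes up to $B^{1/2}$, any cube of side $B\geq1$ contains
$O(B^{n^2-1/2}\log2B)$ such matrices. Covering the box by cubes of side
$B=H/\tau$, we find that it contains $O(H^{n^2}(\tau/H)^{1/2}\log H)$ of them.

Now integrate over $g$ and use \eqref{eq:tau}, which also shows that the range
$\tau>H$ has measure $O(1/H)$. We obtain the right side of the proposition.

\emph{The range $\tau>H$.} Suppose that the box contains an elliptic $Y$. For
each $k<n$ there are $j\leq k<i$ with $Y_{ij}\neq0$. Then $Hs_i/s_j\gg1$, so
$t_k\ll H$. The number of integral points in the box is
$$\ll\prod_{i,j}\max\Big(1,\frac{Hs_i}{s_j}\Big)
\ll H^{n^2}\prod_{i>j}\max\Big(1,\frac{s_j}{Hs_i}\Big).$$
By \eqref{eq:haar}, this range contributes
$$\ll H^{n^2}\int_{\substack{1\ll t_k\ll H\\ \tau>H}}\
\prod_{i>j}\max\Big(\frac{s_i}{s_j},\frac1H\Big)\prod_k\frac{dt_k}{t_k}.$$
Every factor of the first product is bounded, and the factor with $(i,j)=(n,1)$
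equals $1/H$. So the contribution is $O(H^{n^2-1}(\log H)^{n-1})$.
\end{proof}

\begin{cor}\label{cor:orders}
Let $w$ be a function on $\CA(\BZ/q)$ with $|w|\leq1$, and put
$I(w)=\int_{\fg(\widehat\BZ)}w(\pi(Y))\,dY$. Then
\begin{multline*}
\sum_{f\in\CA_H^{\rm irr}}w(f)u(f)\kappa_f|\disc f|^a\\
=H^{b+a\nu}\Big(\zeta(2)\cdots\zeta(n)\,v(a)\,I(w)
+O\big(qH^{-1}+H^{-1/2+\eps}\big)\Big).
\end{multline*}
\end{cor}

\begin{proof}
Take $\Omega'$ and $\CB$ as in Lemma \ref{lem:real}. Apply Proposition
\ref{prop:count} to $w\circ\pi$, and evaluate its left side by Proposition
\ref{prop:siegel}. This proves the formula for $a=0$, with the sum restricted to
$\Omega'_H$ and with $\vol(\Omega')$ in place of $v(0)$. For $a>0$, take
$\Omega'=\{f\in\Omega:|\disc f|>t^{1/a}\}$. These sets have bounded complexity
and are empty for large $t$. Integration over $t>0$ gives the result.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf}

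The sum in the theorem is nondecreasing in $X$, so we may assume that $X=H^2$
with $H$ an integer. By Proposition \ref{prop:match} with $A\ll H^{a\nu+\eps}$,
it is enough to show that
\begin{equation}\label{eq:goal}
\sum_{f\in\CA_H^{\rm irr}}\chi(f)\kappa_f|D_{E_f}|^a
=H^{b+a\nu}\Big(v(a)\prod_p\beta_p(a,1)+O(H^{-1/21+\eps})\Big),
\end{equation}
and that the product is positive.

\paragraph{Weights}
For separable $f\in\CA(\BZ_p)$ put
$$\psi_p(f)=\chi_p(f)\,p^{-2a\delta_p(f)}\,u_p(f)^{-1}.$$
Then $0\leq\psi_p\leq1$, and $\psi_p(f)=1$ if $p\notin S$ and $\delta_p(f)=0$.
With $\psi=\prod_p\psi_p$, the term of \eqref{eq:goal} indexed by $f$ is
$\psi(f)u(f)\kappa_f|\disc f|^a$.

Let $\one_{p,k}$ be the characteristic function of the set of separable $f$ with
$\delta_p(f)=k$. Define
\begin{equation}\label{eq:split}
\psi_{p,0}=\begin{cases}1&(p\notin S),\\ \psi_p\one_{p,0}&(p\in S),\end{cases}
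\qquad\psi_{p,k}=(\psi_p-\psi_{p,0})\one_{p,k}\quad(k\geq1).
\end{equation}
Then $\psi_p=\sum_{k\geq0}\psi_{p,k}$ on separable polynomials. For
$d=\prod p^{k_p}$, put $w_d=\prod_p\psi_{p,k_p}$. We have $|w_d|\leq1$, and for
separable $f\in\CA(\BZ)$,
$$\psi(f)=\sum_dw_d(f),\qquad w_d(f)=0\ \text{ unless }\ d\mid\ind f.$$
By Lemma \ref{lem:const}, $\psi_{p,k}$ is periodic modulo $p^{2k+2}$, hence
modulo $p^{4k}$, if $p\notin S$ and $k\geq1$. If $p\in S$, it is periodic modulo
$p^{4k+O(1)}$. So $w_d$ has a period $q_d\ll d^4$.

\paragraph{Truncation}
Put $M=H^{4/21}$. If $\ind f\leq M$, then $\psi(f)=\sum_{d\leq M}w_d(f)$. For
the other $f\in\CA_H$, the two sides differ by at most the number of divisors of
$\ind f$, which is $O(H^\eps)$. Also $u(f)\kappa_f\ll H^\eps$, by \eqref{eq:u}
and Landau's bound. By Lemma \ref{lem:tail}, replacing $\psi$ by
$\sum_{d\leq M}w_d$ therefore changes the sum in \eqref{eq:goal} by
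$O(H^{b+a\nu+\eps}M^{-1/4})$.

Apply Corollary \ref{cor:orders} to each $w_d$ with $d\leq M$. The left side of
\eqref{eq:goal}, divided by $H^{b+a\nu}$, becomes
\begin{equation}\label{eq:trunc}
\zeta(2)\cdots\zeta(n)\,v(a)\sum_{d\leq M}I(w_d)
+O\big(H^\eps(M^{-1/4}+M^5H^{-1}+MH^{-1/2})\big).
\end{equation}
With our choice of $M$ the error is $O(H^{-1/21+\eps})$.

\paragraph{The Euler product}
We have $I(w_d)=\prod_pI_{p,k_p}$, where by \eqref{eq:fub} and Lemma
\ref{lem:unit},
$$I_{p,k}=\int_{\fg(\BZ_p)}\psi_{p,k}(\pi(Y))\,dY
=\gamma_p\int_{\CA(\BZ_p)}\psi_{p,k}(f)L_p(f)u_p(f)\,df.$$
The first expression shows that $I_{p,0}=1$ for $p\notin S$. The second,
together with Lemma \ref{lem:dens}(2), gives $I_{p,k}\ll p^{\eps k-\max(k,2)}$
for $k\geq1$. Consequently $\sum_dd^{1/3}|I(w_d)|$ converges. Moreover
$\sum_kI_{p,k}=\gamma_p\beta_p(a,1)$, since the factor $u_p^{-1}$ in $\psi_p$
cancels $u_p$. Hence
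$$\sum_{d\leq M}I(w_d)=\prod_p\gamma_p\beta_p(a,1)+O(M^{-1/3}),$$
and the product converges absolutely.

\paragraph{Final proof}
Since $\zeta(2)\cdots\zeta(n)\prod_p\gamma_p=1$, substituting the last formula
in \eqref{eq:trunc} gives \eqref{eq:goal}. Every \'etale $\BQ_p$-algebra $E$ of
degree $n$ has a generator that is primitive in $\CO_E/\BZ_p$. By Lemma
\ref{lem:const}, $\chi_p$ is therefore equal to $1$ on a nonempty open set. So
each $\beta_p(a,1)$ is positive. As $v(a)>0$, we get $C(a,1)>0$. This proves the
theorem.\qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) is the case $a=0$ of the theorem, combined with Proposition
\ref{prop:cubic}. For part (2), take $a=1/2$ and use \eqref{eq:cnf}. The number
$w_K$ is bounded in terms of $n$, so by Proposition \ref{prop:match} the fields
with $w_K\neq2$ only affect the error term.
\end{proof}

\section{Proof of Theorem \ref{thm:moments}}\label{sec:mom}

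We approximate $\kappa_K^z$ by a short Dirichlet series for almost all $K$. This
is the usual approach to complex moments; see \cite{gs} for quadratic fields.
The input is the following special case of the main results of \cite{ltz},
applied to the group $S_n$ and its unique minimal normal subgroup.

\begin{thm}[Lemke Oliver--Thorner--Zaman]\label{thm:ltz}
For every $\eps>0$ there is $\eta=\eta(n,\eps)\in(0,\frac12)$ with the following
property. Consider the fields $K$ of degree $n$ with $|D_K|\leq D$ whose normal
closure has Galois group $S_n$. For all but $O(D^\eps)$ of them,
$\zeta_K(s)/\zeta(s)$ is holomorphic and nonzero in the region
$\mathrm{Re}\,s\geq1-\eta$, $|\mathrm{Im}\,s|\leq|D_K|$.
\end{thm}

It suffices to prove Theorem \ref{thm:moments} for $X=H^2$ with $H$ an integer.
Indeed, $\kappa_K^z\ll|D_K|^\eps$ by the Brauer--Siegel theorem, and the case
$z=0$ bounds the number of $K$ with $H^2<m(K)\leq(H+1)^2$. By Proposition
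\ref{prop:match}, we then have to evaluate the sum of $\chi(f)\kappa_f^z$ over
$\CA_H^{\rm irr}$.

For separable $f\in\CA(\BZ)$, let $\zeta_{E_f}$ be the product of the zeta
functions of the factors of $E_f$. Put
$$L(s,f)=\frac{\zeta_{E_f}(s)}{\zeta(s)},\qquad
L(s,f)^z=\sum_{\ell\geq1}\frac{b_f(\ell)}{\ell^s}\qquad(\mathrm{Re}\,s>1).$$
The function $b_f$ is multiplicative, $b_f(\ell)\ll\ell^\eps$, and $b_f(p^j)$
depends only on the residue degrees above $p$. Put $y=H^{1/10}$ and
$$\kappa^*_f=\sum_{\ell\geq1}\frac{b_f(\ell)}\ell e^{-\ell/y}.$$
Note that $\kappa^*_f\ll H^\eps$.

\begin{lem}\label{lem:approx}
There is $\eta>0$, depending only on $n$, such that all but
$O(H^{b-1/21+\eps})$ of the $f\in\CA_H$ with $\chi(f)=1$ are irreducible and
satisfy $\kappa_f^z=\kappa_f^*+O(y^{-\eta/4}H^\eps)$.
\end{lem}

\begin{proof}
Discard the bad $f$. Discard also those whose Galois group is not $S_n$.
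Gallagher's large sieve argument \cite{ga}, applied to cubes of side $H$, shows
that there are $O(H^{b-1/2+\eps})$ of these. Next apply Theorem \ref{thm:ltz}
with $\eps=1/\nu$. There are $O(H)$ exceptional fields, and by the proof of
Proposition \ref{prop:match} each arises from at most $2H$ of the remaining $f$.
Discard these as well.

For the $f$ that are left, $K=E_f$ satisfies $|D_K|\geq H^{\nu-1-8/21}\geq H$.
For $\frac12\leq\mathrm{Re}\,s\leq2$ and $|\mathrm{Im}\,s|\leq H$ we have
$$\frac{\zeta_K'}{\zeta_K}(s)+\frac1{s-1}
=\sum_{|\rho-s|<1}\frac1{s-\rho}+O(\log H),$$
where the sum is over $O(\log H)$ nontrivial zeros \cite[Proposition 5.7]{ik}.
The same holds for $\zeta$. When we subtract the two formulae, the zeros in the
region of Theorem \ref{thm:ltz} cancel. Hence $L'/L(s,f)\ll\log H$, and so
$\log L(s,f)\ll\log H$, for $\mathrm{Re}\,s\geq1-\eta/2$ and
$|\mathrm{Im}\,s|\leq H/2$.

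For $\mathrm{Re}\,s\geq2$ we have $\log L(s,f)\ll1$. Apply the three circles
theorem with centre $3+it$ and radii $1$, $2+\eta/4$, $2+\eta/2$. It gives
$\log L(s,f)\ll(\log H)^c$ with $c<1$, and thus $L(s,f)^z\ll H^\eps$, for
$\mathrm{Re}\,s\geq1-\eta/4$ and $|\mathrm{Im}\,s|\leq H/4$. Finally,
$$\kappa_f^*=\frac1{2\pi i}\int_{\mathrm{Re}\,s=1}L(1+s,f)^z\,\Gamma(s)\,y^s\,ds.$$
Move the part $|\mathrm{Im}\,s|\leq H/4$ of the contour to
$\mathrm{Re}\,s=-\eta/4$. The pole at $s=0$ gives $\kappa_f^z$. By the
exponential decay of $\Gamma$, the rest is $O(y^{-\eta/4}H^\eps)$.
\end{proof}

\begin{lem}\label{lem:avg}
We have
$$\sum_{f\in\CA_H}\chi(f)\kappa_f^*
=H^b\Big(v(0)\prod_p\beta_p(0,z)+O(y^{-1/4}H^\eps)\Big).$$
\end{lem}

\begin{proof}
The terms with $\ell>yH^\eps$ are negligible. Fix
$\ell=\prod p^{j_p}\leq yH^\eps$. Decompose the local factors
$\chi_p(f)b_f(p^{j_p})$ as in \eqref{eq:split}, with the primes dividing $\ell$
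treated like those in $S$. This gives
$$\chi(f)b_f(\ell)=\sum_dw_{\ell,d}(f).$$
Here $w_{\ell,d}\ll(\ell d)^\eps$, and $w_{\ell,d}(f)=0$ unless $d\mid\ind f$.
By Lemma \ref{lem:const}, $w_{\ell,d}$ has a period $O(\ell^2d^4)$.

By Lemma \ref{lem:tail}, the terms with $d>y$ contribute
$O(H^{b+\eps}y^{-1/4})$ to the sum over $\CA_H$. We sum the terms with $d\leq y$
by \eqref{eq:dav}, with total error
$O(H^{b-1+\eps}\ell^2y^5)=O(H^{b-3/10+\eps})$. By Lemma \ref{lem:dens}(2), the
mean value of $w_{\ell,d}$ is
$O((\ell d)^\eps\prod_{p^k\|d}p^{-\max(k,2)})$. So we may extend the sum of the
main terms to all $d$, with error $O(H^{b+\eps}y^{-1/3})$. Therefore
$$\sum_{f\in\CA_H}\chi(f)b_f(\ell)
=H^b\big(v(0)A(\ell)+O(y^{-1/4}H^\eps)\big),$$
where
$$A(\ell)=\prod_p\int_{\CA(\BZ_p)}\chi_p(f)b_f(p^{j_p})\,df.$$

Let $p\notin S$. If $\delta_p(f)=0$, then $\chi_p(f)=1$ and $b_f(p)=z(r-1)$,
where $r$ is the number of distinct roots of $f$ modulo $p$. The mean of $r$
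over all monic polynomials is exactly $1$. By Lemma \ref{lem:dens}(2),
$$\int\chi_p(f)\,df=1+O(p^{-2}),\qquad\int\chi_p(f)b_f(p)\,df\ll p^{-2}.$$
Hence $\sum_\ell A(\ell)\ell^{-s}$ converges absolutely for
$\mathrm{Re}\,s>1/2$. Its value at $s=1$ is the absolutely convergent product
$\prod_p\beta_p(0,z)$. Since $1-e^{-t}\leq t^{1/3}$ for $t\geq0$, this value
differs from $\sum_\ell A(\ell)\ell^{-1}e^{-\ell/y}$ by $O(y^{-1/3})$. The lemma
follows.
\end{proof}

Proposition \ref{prop:match} and Lemmas \ref{lem:approx} and \ref{lem:avg} give
the asymptotic formula of Theorem \ref{thm:moments}. The product defining
$C(0,z)$ converges locally uniformly in $z$, and $C(0,0)>0$. So the
characteristic function of $\log\kappa_K$ on $\CF(X)$ tends to the continuous
function $t\mapsto C(0,it)/C(0,0)$. The existence of the limiting distribution
now follows from L\'evy's continuity theorem.\qed

\end{document}
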